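# Spectral correlations in Anderson insulating wires at arbitrary disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the level-level correlation function of a long microscopic wire with $W$ orbitals per site, to leading order in the inverse length. The result holds for every $W$, disorder strength and pair of energies, in all three Wigner-Dyson classes, and covers Wegner's orbital model. A Ward identity of the Toda lattice reduces the problem to a single bond, where it is solved by explicit finite-dimensional integrals. For the multichannel white-noise Schrödinger operator of the unitary class we evaluate these in terms of Airy functions. The known Bessel-function formulas of the $\sigma$-model emerge for many channels and weak disorder. We also find the exact coefficient of Mott's logarithmic level repulsion.

## I. Introduction

The levels of a long disordered wire are almost independent. What remains of their repulsion is of order $1/L$ in the wire length $L$, and it records how diffusion gives way to localization. It is measured by

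$$
K(L;E,E')=\frac{\langle\nu(E)\nu(E')\rangle}{\langle\nu(E)\rangle\langle\nu(E')\rangle}-1, \tag{1}
$$

where $\nu$ is the global density of states.

Micklitz obtained this function for thick wires of the unitary class [1], and Marinho and Micklitz extended it to all Wigner-Dyson classes [2]. Both works use the diffusive $\sigma$-model. They therefore need a large channel number and a density of states that is constant over the relevant energies. Few-channel wires, strong disorder, band edges and Lifshitz tails lie outside their reach.

Fyodorov and Le Doussal recently removed such restrictions for the *mean* density of states of the multichannel white-noise Schrödinger operator [3,4]. Here we remove them for the two-level function. We solve a family of lattice wires that contains Wegner's model [5] and has the Schrödinger operator as a limit.

Section II recalls the $\sigma$-model result. Section III states the exact solution and derives it, and Sec. IV evaluates it in the continuum. Section V treats weak disorder and close-by levels. We conclude in Sec. VI and give technical steps in the appendices. We set $\hbar=1$.

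## II. Thick wires

Let $\bar\nu$ be the mean density of states per unit length, $D$ the diffusion constant, $\xi=2\pi\bar\nu D$ and $\Delta_\xi=1/(2\pi\bar\nu\xi)$. With $\omega=E-E'$, the result of Ref. [1], normalized as in Ref. [2], is

$$
K=-\frac{16\xi}{L}\,{\rm Re}\,F'(\zeta),\qquad F(\zeta)=I_0(\sqrt\zeta)K_0(\sqrt\zeta),\qquad \zeta=\frac{4\omega}{i\Delta_\xi}. \tag{2}
$$

For $\omega\gg\Delta_\xi$ it gives the Altshuler-Shklovskii law $K\propto-\omega^{-3/2}$ [6]. For $\omega\ll\Delta_\xi$ it gives $K\simeq-(4\xi/L)\ln(\Delta_\xi/\omega)$, the repulsion expected from Mott's resonant pairs [7]. The orthogonal and symplectic classes involve other products of Bessel functions [2]. In all three cases the microscopic Hamiltonian enters only through $\xi$ and $\Delta_\xi$.

## III. Wires with arbitrary disorder

### A. Results

Consider a block-tridiagonal Hamiltonian on $L$ sites, with $H_{nn}=A_n$ and $H_{n,n+1}=B_n$. The $W\times W$ blocks are real, complex or quaternion for $\beta=1,2,4$. For $\beta=4$, traces and logarithms of determinants count each Kramers pair once. The distribution is

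$$
e^{-\frac\beta4{\rm tr}H^2}\prod_n\det(B_n^\dagger B_n)^{\beta(P-W)/2},\qquad P>W-1. \tag{3}
$$

At $P=W$ all entries are independent Gaussians, which is Wegner's model. In general $B_n^\dagger B_n$ is a Wishart matrix with $P$ degrees of freedom. The hopping then grows as $\sqrt P$ while its fluctuations stay fixed, so $P$ controls the disorder strength. We abbreviate

$$
d=1+\beta(W-1)/2,\qquad \alpha=\beta P/2-d .
$$

For non-real energies define $Y(E)=\ln\det(E-H)$ and

$$
C(E,E')=\lim_{L\to\infty}L^{-1}\langle\!\langle Y(E);Y(E')\rangle\!\rangle .
$$

Double brackets denote the covariance, without complex conjugation. Since $\nu=-\pi^{-1}{\rm Im}\,\partial_EY(E+i0)$,

$$
K=\frac{\partial_E\partial_{E'}\,{\rm Re}\,[\,C(E+i0,E'-i0)-C(E+i0,E'+i0)\,]}{2\pi^2\bar\nu(E)\bar\nu(E')L}. \tag{4}
$$

The limit $L\to\infty$ is taken first, and the level broadening is removed afterwards.

Our main result is the first term of Eq. (4). For ${\rm Im}\,E>0>{\rm Im}\,E'$, put $\epsilon=(E+E')/2$ and $\eta=(E-E')/2i$. Then

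$$
C(E,E')=\Big\langle\!\!\Big\langle\sum_{i=1}^W\ln\frac{1+s_i}{1-s_i}\,;\,\sum_{j=1}^W\ln\frac{s_j}{1+s_j}\Big\rangle\!\!\Big\rangle , \tag{5}
$$

where the $s_i\in(0,1)$ have the normalized weight

$$
\frac1Z\prod_{i<j}\frac{|s_i-s_j|^\beta}{(s_i+s_j)^{\beta/2}}\prod_i\frac{(1-s_i)^{\alpha}}{\sqrt{s_i}\,(1+s_i)^{\alpha+d}}\;e^{\frac\beta4(\epsilon^2s_i-\eta^2/s_i)} . \tag{6}
$$

For complex $\eta$, the $s_i$ are ordered along a contour from $0$ to $1$. It leaves the origin with ${\rm Re}(\eta^2/s)>0$ and stays in the upper or the lower half-plane. With this contour the integrals converge absolutely also at real $E\ne E'$.

The second term of Eq. (4) is a smooth background. For ${\rm Im}\,E,{\rm Im}\,E'>0$,

$$
C(E,E')=-\frac2\beta\,\partial_P\big\langle\ln\det(u-v)-\ln\det u\big\rangle , \tag{7}
$$

where $u$ and $v$ are independent $W\times W$ matrices with the normalized complex weights

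$$
\det(-iu)^{-\beta P/2}e^{-\frac\beta4{\rm tr}(u-E)^2},\qquad \det(iv)^{\alpha}\,e^{\frac\beta4{\rm tr}(v-E')^2}. \tag{8}
$$

Here $u-i\delta$ runs over Hermitian matrices, with any $\delta>0$, and $iv$ over positive ones. We call the integral of the first weight $\tau(E)$.

Equations (4)–(8) involve no expansion in $1/W$, in the disorder, or in $E-E'$.

### B. Ward identity

Cut the wire between sites $m$ and $m+1$. Let $\Pi$ project on the left part, and write $h_\Pi=\Pi h\Pi$ for an operator restricted to it. The matrices

$$
u_n=E-A_n-v_n,\qquad v_n=B_{n-1}^\dagger u_{n-1}^{-1}B_{n-1} \tag{9}
$$

are the inverse Green's function and the self-energy at the end of a wire that terminates at site $n$. Let $v^R$ be the self-energy which the right part induces on site $m$. It is independent of $u_m$ and distributed like $v_n$. We define two quantities attached to the cut,

$$
D_+=\ln\det\frac{u_{m+1}(E)-u_{m+1}(E')}{E-E'},\qquad D_-=\ln\det\frac{u_m(E)-v^R(E')}{u_m(E)} .
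$$

$D_+$ is used for energies on opposite sides of the real axis, and $D_-$ for energies on the same side. The matrices in the numerators then have definite imaginary parts, so the logarithms are unambiguous. We now show that

$$
C(E,E')=\pm\frac2\beta\,\partial_P\langle D_\pm\rangle . \tag{10}
$$

Let $f=(E'-H)^{-1}$. Let $M$ be its strictly upper block-triangular part plus half of its block diagonal. The Toda vector field $X$, defined by $XH=[M,H]$, preserves the block-tridiagonal form. Allow $P$ to take a separate value $P_n$ on each bond. Integration by parts (Appendix A) then gives, for an observable $O$,

$$
\langle XO\rangle=\frac\beta2\sum_{n=1}^L(P_n-P_{n-1})\langle\!\langle O;{\rm tr}f_{nn}\rangle\!\rangle,\qquad P_0=P_L=0. \tag{11}
$$

For any function $h$ of $H$ we have $Xh=[M,h]$. Since $(1-\Pi)M\Pi=0$ and $\Pi M(1-\Pi)=\Pi f(1-\Pi)$,

$$
X\ln\det h_\Pi={\rm tr}\,[h_\Pi^{-1}(fh)_\Pi]-{\rm tr}f_\Pi . \tag{12}
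$$

We apply this to $h=(E-H)(E'-H)^{\pm1}$ and to $h=(E'-H)^{\pm1}$. Both obey $fh=\pm\partial_{E'}h$. The difference of the two values of $\ln\det h_\Pi$ is

$$
O_\pm=\ln\det(E-H_\Pi)+D_\pm . \tag{13}
$$

For the upper sign, this follows from

$$
[(E-H)(E'-H)]_\Pi=(E-H_\Pi)(E'-H_\Pi)+B_mB_m^\dagger,
$$

where the last term acts on site $m$. For the lower sign, $\det[1+(E-E')f_\Pi]$ equals $\det[E\Pi+E'(1-\Pi)-H]/\det(E'-H)$. Moreover $\det f_\Pi$ equals the determinant of $E'-H$ on the right part, divided by $\det(E'-H)$. A Schur complement across the cut then gives Eq. (13).

The term ${\rm tr}f_\Pi$ cancels in the difference, and Eq. (12) becomes

$$
XO_\pm=\pm\partial_{E'}D_\pm .
$$

Now choose $P_n=\tilde P$ for $n<n_0$ and $P_n=P$ otherwise, and separate the points $1\ll n_0\ll m\ll L$. At non-real energies Green's functions decay exponentially. This follows from the Combes-Thomas estimate [8], and it holds in all moments because the $B_n$ are independent with Gaussian tails. Distant parts of the wire therefore decouple, and the term $n=L$ drops out of Eq. (11). What remains is

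$$
\pm\partial_{E'}\langle D_\pm\rangle_P=\frac{\beta\tilde P}2\langle\!\langle O_\pm;{\rm tr}f_{11}\rangle\!\rangle+\frac\beta2(P-\tilde P)\langle\!\langle O_\pm;{\rm tr}f_{n_0n_0}\rangle\!\rangle .
$$

The first term on the right depends only on $\tilde P$. Setting $P=\tilde P$ identifies it with the left-hand side at $\tilde P$. The last covariance tends to $\partial_{E'}C$ as $\tilde P\to P$. We divide by $P-\tilde P$, take this limit, and integrate over $E'$ from imaginary infinity, where $C$ and $D_\pm$ vanish. This gives Eq. (10).

### C. Non-perturbative solution

It remains to average $D_\pm$. Take first $E=\epsilon+i\eta$ and $E'=\epsilon-i\eta$, with real $\epsilon$ and $\eta>0$. Write $u=x+iy$ with Hermitian $x$ and $y>\eta$, and set $\rho=1-\eta y^{-1}$. Then

$$
D_+=-\ln\det(1-\rho).
$$

Appendix B shows that the stationary density of the recursion (9), with respect to $dx\,dy/\det y^{2d}$, is

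$$
\mathcal P(u)\propto\det\rho^{\,\alpha}\exp\Big\{-\frac{\beta\eta}2{\rm tr}\Big[y+x^2y^{-1}-\epsilon xy^{-1}-\frac\eta2(xy^{-1})^2\Big]\Big\}. \tag{14}
$$

At fixed $\rho$, the matrix $x$ is Gaussian with mean $\epsilon/(1+\rho)$. In the eigenbasis of $\rho$, its variances are those of $A_n$ divided by $1-\rho_i\rho_j$. We integrate over $x$ and use $dy/\det y^{2d}\propto d\rho$. The eigenvalues of $\rho$ then have the weight

$$
\prod_{i<j}\frac{|\rho_i-\rho_j|^\beta}{(1-\rho_i\rho_j)^{\beta/2}}\prod_i\frac{\rho_i^\alpha}{\sqrt{1-\rho_i^2}}\exp\Big[\frac{\beta\epsilon^2}4\frac{1-\rho_i}{1+\rho_i}-\frac{\beta\eta^2}{2(1-\rho_i)}\Big]. \tag{15}
$$

The substitution $\rho=(1-s)/(1+s)$ turns this into Eq. (6).

The parameter $P$ enters only through $\det\rho^{\beta P/2}$. Equation (10) therefore reads

$$
C=-\langle\!\langle\ln\det\rho;\ln\det(1-\rho)\rangle\!\rangle,
$$

which is Eq. (5). Both sides are analytic in $E$ and $E'$, so the result extends from conjugate to arbitrary pairs. As a check, for $|E|\to\infty$ the matrix $\rho$ becomes a small Wishart matrix and $C\to2W/(\beta|E|^2)$, as required by the variance of ${\rm tr}A_n$.

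In $D_-$ the two matrices are independent, and only holomorphic functions of them occur. Appendix B shows that such functions are averaged with the weights (8). This gives Eq. (7).

## IV. From the lattice to the continuum

We now set $\beta=2$ and let $P\to\infty$ near the lower band edge. Lengths are measured in units of $P^{1/3}$ sites, and energies are replaced by $-2\sqrt P+P^{-1/6}E$. After the unitary factors of the $B_n$ are gauged away, this is the usual continuum limit

$$
H=-\partial_x^2+V,\qquad\langle V_{ij}(x)V_{kl}(x')\rangle=2\delta_{il}\delta_{jk}\delta(x-x').
$$

It is the model of Ref. [3] with $W$ channels. Any other disorder strength follows by rescaling.

With $s\to P^{-1/3}s/2$, Eqs. (5) and (6) converge to

$$
C=(\partial_E+\partial_{E'})\,\partial_\sigma\ln Z_\sigma\big|_{\sigma=0}, \tag{16}
$$

$$
Z_\sigma=\int_0^\infty d^Ws\prod_{i<j}\frac{(s_i-s_j)^2}{s_i+s_j}\prod_is_i^{-\sigma-1/2}e^{-s_i^3/12-\epsilon s_i-\eta^2/s_i}. \tag{17}
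$$

These integrals can be evaluated. Let $\mathcal A_\pm(E)={\rm Ai}(-E)\mp i\,{\rm Bi}(-E)$, and form the Hankel matrices $\mathsf H_\pm=(\mathcal A_\pm^{(j+k)}(E))_{j,k=0}^{W-1}$. Define

$$
c_l^\pm=(\mathsf H_\pm^{-1})_{l,W-1},\qquad\varphi_\pm(p;E)=\frac{{\rm Wr}\,[\mathcal A_\pm(E),\dots,\mathcal A_\pm^{(W-1)}(E),\mathcal A_\pm(E+p)]}{\det\mathsf H_\pm},
$$

where Wr is the Wronskian in $E$. Appendix C gives

$$
K=\frac{(\partial_E+\partial_{E'})\,{\rm Re}\,(\mathcal Q_--\mathcal Q_+)}{2\pi^2\bar\nu(E)\bar\nu(E')L}, \tag{18}
$$

$$
\mathcal Q_\pm=\int_{\Gamma_\pm}\frac{dp}{p^W}\,\varphi_+(p;E)\,\varphi_\pm(p;E')\;\times\sum_{l=0}^{W-1}l!\,(W-1-l)!\;c_l^+(E)\,c^\pm_{W-1-l}(E') . \tag{19}
$$

The ray $\Gamma_+$ is the positive imaginary axis. The ray $\Gamma_-$ is the positive real axis, tilted slightly so that $e^{i\omega\sqrt p}$ decays.

The correlation function is thus built from a single integral and a finite sum. The formula holds inside the band, across its edge and in the Lifshitz tail.

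As a check, take $W=1$ and $E\simeq k^2\gg1$. The substitution $\sqrt{E+p}=k(1+2t)$ gives

$$
\mathcal Q_-=4k^2\int_0^\infty dt\,\frac{t}{1+t}\,e^{2i\omega kt}.
$$

The form factor is then $t^2/(1+t)^2$. This is the form for a weakly disordered single channel [9], and it saturates at the Poisson value $1$.

## V. Weak disorder and close-by levels

### A. Recovery of the $\sigma$-model

Return to the lattice and let $P\to\infty$ inside the band. Put $k^2=P-\epsilon^2/4$ and keep $\eta k$ fixed. The velocity is $2k$, and $\bar\nu=W/2\pi k$. Equation (14) becomes

$$
\mathcal P\propto\exp\Big\{-\frac{\beta\eta}2{\rm tr}\big[y+\big((x-\epsilon/2)^2+k^2\big)y^{-1}\big]\Big\}.
$$

Introduce the reflection matrix $r=(u-u_0)(u-\bar u_0)^{-1}$, with $u_0=\epsilon/2+ik$. Let $\Lambda=4\eta k\,r^\dagger r/(1-r^\dagger r)$. Its eigenvalues have the Laguerre weight $\prod|\Lambda_i-\Lambda_j|^\beta e^{-\frac\beta2\sum\Lambda_i}$, familiar from absorbing waveguides [10].

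We have $\det y=k^W\det(1-r^\dagger r)/|\det(1-r)|^2$. The logarithm of the denominator averages to zero over the phase of $r$. Hence

$$
\langle D_+\rangle=W\ln(k/\eta)-\langle{\rm tr}\ln(1+\Lambda/4\eta k)\rangle,
$$

and Eq. (10) gives

$$
C=\frac1{\beta k^2}\Big[W+\Big\langle{\rm tr}\frac{\Lambda}{\Lambda+4\eta k}\Big\rangle\Big]. \tag{20}
$$

This varies on the energy scale $1/k$. The background (7) is governed by the saddle point $u=u_0$, $v=\bar u_0$. It varies only on the scale of the bandwidth and drops out of Eq. (4).

Now let $W\to\infty$ at fixed $\zeta=16W\eta k$. For $\beta=2$, the density $\varrho(t)$ of $t=4W\Lambda$ obeys $(t\varrho)'=J_0^2(\sqrt t)/4$ [11]. Using $\int_0^\infty dt\,J_0^2(\sqrt t)/(t+\zeta)=2F(\zeta)$, we find

$$
\partial_\zeta^2\Big\langle{\rm tr}\frac\Lambda{\Lambda+4\eta k}\Big\rangle=-\frac12F'(\zeta).
$$

Equation (4) then reproduces Eq. (2), including its prefactor, with $\xi=2k^2$.

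The hard-edge densities for $\beta=1$ and $4$ lead in the same way to $I_0K_0+I_1K_1$ and $(I_0+1)K_0+I_1K_1$. These are the functions of Ref. [2] for the orthogonal class and the even-channel symplectic class.

### B. Mott repulsion at arbitrary disorder

Consider $\eta\to0$ at fixed $W$, $P$ and $\epsilon$. Insert $\det(1-\rho)^\sigma$ into the integral of the weight (6), and expand by regions. A region in which $j$ of the $s_i$ are of order $\eta^2$ scales as $\eta^{j+2j\sigma+\beta j(j-1)/2}$. Up to and including second order, only $j=0$ and $j=1$ contribute:

$$
Z^{(\sigma)}=z_0(\sigma)+z_1(\sigma)\,\eta^{1+2\sigma}+z_2(\sigma)\,\eta^2+\dots
$$

The expansion holds in a sector that contains imaginary $\eta$, so it may be differentiated there. By Eq. (B3),

$$
a\equiv-\frac{z_1(0)}{z_0(0)}=2\,{\rm Im}\,\partial_\epsilon\ln\tau(\epsilon).
$$

The non-analytic part of $\langle D_+\rangle=-\partial_\sigma\ln Z^{(\sigma)}|_{\sigma=0}$ is therefore $2a\eta(1+a\eta)\ln\eta$.

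The weight (8) gives $\langle\ln\det u\rangle=-(2/\beta)\partial_P\ln\tau+{\rm const}$, and hence $\bar\nu=\partial_Pa/(\beta\pi)$. Equation (10) then yields the singular part $4\pi\bar\nu(\eta+2a\eta^2)\ln\eta$ of $C$. With $\partial_E\partial_{E'}=(\partial_\epsilon^2+\partial_\eta^2)/4$ we obtain

$$
K=\frac{\delta(\omega)}{\bar\nu L}-\frac{2\ell}L\Big[\ln\frac1{|\omega|}+O(1)\Big],\qquad\ell=\frac{\beta}{\partial_P\ln{\rm Im}\,\partial_\epsilon\ln\tau}. \tag{21}
$$

The first term is the self-correlation of the levels. Its weight comes out correctly, which tests Eqs. (8), (10) and (14) together. The second term is Mott's repulsion, with a coefficient that is exact for all $W$, $P$ and $\epsilon$.

For Wegner's model at large $W$, a saddle point evaluates $a=-\beta\,{\rm Im}\langle{\rm tr}\,v\rangle$. The eigenvalues of $v$ in Eq. (8) fill an arc from $0$ to $2c$, with $3c^2-2\epsilon c+4W=0$. This gives

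$$
\langle{\rm tr}\,v\rangle=\frac{\epsilon c^2}4-\frac{c^3}2,\qquad c=\frac{\epsilon-iS}3,\qquad S=\sqrt{12W-\epsilon^2},
$$

so $a=\beta S^3/54$. With the semicircle law $\bar\nu=S/6\pi$, we find $\ell=a/\pi\bar\nu=\beta S^2/9$.

The golden-rule diffusion constant of this model is $D=2\pi\bar\nu$. For $\beta=2$ we thus have $\ell=2\xi$, in agreement with Eq. (2).

## VI. Summary and discussion

We have obtained the leading level-level correlations of a long microscopic wire for any channel number, disorder strength and energies, in the three Wigner-Dyson classes. The solution is given by Eqs. (4)–(8). For the unitary white-noise Schrödinger operator it takes the closed form (18), (19). The $\sigma$-model formulas are recovered by taking first weak disorder and then many channels.

Two further limits are not derived here.

- **$W\to\infty$ at fixed $P/W$.** If the statistics of the smallest $s_i$ are universal, Eq. (2) follows with $\xi=\ell/2$ and $\Delta_\xi=1/a$. We have confirmed only the coefficient of the Mott logarithm, at $P=W$.
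- **The thick-wire band edge.** Reference [3] finds a Painlevé I density of states there. Equation (19) is a starting point for the corresponding two-level function.

We close by relating the calculation to earlier work. The $\sigma$-model results [1,2] rest on the transfer-matrix zero modes of Refs. [12,13]. The crossover at $L\sim\xi$ was studied in Ref. [14] and is not addressed here. For band matrices, recent theorems establish Poisson statistics [15] and construct the critical point process [16]. They concern the limiting process, whereas we compute the $1/L$ term at fixed width.

For $W=1$, Eq. (3) is the thermal state of the Toda lattice. Spohn expressed its spectral statistics as pressure derivatives of a log-gas and related them to Toda currents [17]. Our use of $\partial_P$ follows that idea, but we do not need a log-gas representation for $W>1$. The action of Toda flows on minors, Eq. (12), is classical [18].

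Equation (14) is a lattice counterpart of the continuum distribution found by Fyodorov [4]. The Airy Hankel determinants already appear in the one-point function of Ref. [3]. The factorization (19) arises by the mechanism used by Splittorff and Verbaarschot for random matrices [19].

## Appendix A: Toda flows

It suffices to treat real functions $f(H)$, since Eq. (11) is linear in $f$. Subtracting $f/2$ from $M$ makes it anti-Hermitian without changing $[M,H]$. In components,

$$
XB_n=\tfrac12(B_nf_{n+1,n+1}-f_{nn}B_n),
$$

$$
XA_n=\tfrac12(f_{n,n+1}B_n^\dagger-f_{n,n-1}B_{n-1})+{\rm h.c.}
$$

For Hermitian $g$ this gives

$$
{\rm tr}(g\,XH)=\sum_n{\rm Re\,tr}\big[g_{nn}B_nf_{n+1,n}-g_{n+1,n+1}f_{n+1,n}B_n+g_{n+1,n}(B_nf_{n+1,n+1}-f_{nn}B_n)\big],
$$

which is antisymmetric under $f\leftrightarrow g$.

Now $f(H)$ is the gradient of a trace, so its derivative is a symmetric Hessian. By the antisymmetry, this derivative does not contribute to the divergence of $X$. We may therefore compute the divergence at frozen $f$. With $\delta_n={\rm tr}(f_{n+1,n+1}-f_{nn})$,

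$$
{\rm div}X=\frac{\beta W}2\sum_n\delta_n,\qquad X\ln\det B_n^\dagger B_n=\delta_n,\qquad X\,{\rm tr}H^2=0 .
$$

The field is tangent to the sets $\det B_n=0$, so no boundary terms arise. Integration by parts gives $\langle XO\rangle=-\frac\beta2\sum_nP_n\langle O\delta_n\rangle$. The case $O=1$ allows us to replace averages by covariances, and summation by parts gives Eq. (11).

## Appendix B: Stationary distributions

For ${\rm Im}\,E>0$ the recursion (9) forgets its initial condition. It is therefore enough to verify invariance. All measures below are invariant under unitary conjugation.

**Hopping step.** For fixed $B$, the map $u\mapsto v=B^\dagger u^{-1}B$ preserves the measure $dx\,dy/\det y^{2d}$ [20]. Write $v=\tilde x-i\tilde y$ and $v^{-1}=g+ih$, and define

$$
q=h^{-1/2}gh^{-1/2},\qquad T=h^{1/2}B^\dagger Bh^{1/2}.
$$

Up to a unitary conjugation, $u=Bv^{-1}B^\dagger$ has $y=T$ and $x=T^{1/2}qT^{1/2}$. The weight of $B$ becomes

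$$
\det h^{-\alpha-d}\det T^\alpha\,e^{-\frac\beta2{\rm tr}\,h^{-1}T}\,dT .
$$

We multiply by Eq. (14). The exponent is linear in $T$, and the determinants combine to $\det(T-\eta)^\alpha$. With $\Omega=\eta(1+q^2)+h^{-1}$, the Wishart integral over $T>\eta$ gives

$$
\det(h\Omega)^{-\alpha-d}\exp\Big\{-\frac{\beta\eta}2{\rm tr}\Big[\Omega-\epsilon q-\frac\eta2q^2\Big]\Big\}.
$$

The relation $vv^{-1}=1$ implies

$$
h+gh^{-1}g=\tilde y^{-1},\qquad h^{-1}=\tilde y+\tilde x\tilde y^{-1}\tilde x,\qquad h^{-1}g=\tilde x\tilde y^{-1}.
$$

The density of $v$ with respect to $d\tilde x\,d\tilde y/\det\tilde y^{2d}$ is therefore proportional to

$$
\det(1+\eta\tilde y^{-1})^{-\alpha-d}\exp\Big\{-\frac{\beta\eta}2{\rm tr}\Big[\tilde y+\tilde x^2\tilde y^{-1}-\epsilon\tilde x\tilde y^{-1}+\frac\eta2(\tilde x\tilde y^{-1})^2\Big]\Big\}. \tag{B1}
$$

**On-site step.** The next matrix $u$ has $y=\eta+\tilde y$, so that $\rho=(1+\eta\tilde y^{-1})^{-1}$, and $x=\epsilon-A-\tilde x$.

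In Eq. (B1), $\tilde x$ is Gaussian with mean $\epsilon\rho/(1+\rho)$. Its variances are $\rho_i\rho_j/(1-\rho_i\rho_j)$ in units of those of $A$. Thus $x$ has mean $\epsilon/(1+\rho)$ and variances $1/(1-\rho_i\rho_j)$, as in Eq. (14).

Finally, $d\tilde y/\det\tilde y^{2d}\propto d\rho/\det\rho^{2d}$, and the integral over $\tilde x$ supplies a factor $\det\rho^{\,d}$. The marginal of $\rho$ is therefore again Eq. (15). This proves Eq. (14).

**Holomorphic averages.** For $u=iy$, the matrix $iv=B^\dagger y^{-1}B$ is Wishart up to a conjugation. Its density is proportional to

$$
\det(-iu)^{\beta P/2}\det(iv)^\alpha\,e^{-\frac\beta2{\rm tr}\,uv}. \tag{B2}
$$

For holomorphic test functions, this formula continues analytically to all $u$ with ${\rm Im}\,u>0$.

Multiply it by the first weight in Eq. (8). The determinants of $u$ cancel, and the Gaussian integral over $u$ yields the second weight at the same energy.

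In the on-site step, shift the contour of $A$ so that $u=E-A-v$ lies on ${\rm Im}\,u=\delta$. The exponent becomes $-\frac\beta4{\rm tr}(u-E)^2-\frac\beta2{\rm tr}\,uv$, and the integral over $v$ restores the first weight. The weights (8) are thus invariant, and they reproduce the stationary averages of holomorphic functions.

**Normalization.** Equations (6) and (14) give

$$
\partial_\epsilon\ln Z=\beta\langle{\rm tr}\,x\rangle-\beta W\epsilon/2,\qquad\partial_\eta\ln Z=-\beta\langle{\rm tr}\,y\rangle+\beta W\eta/2 .
$$

Equation (8) gives $\partial_E\ln\tau=\frac\beta2(\langle{\rm tr}\,u\rangle-WE)$. Hence

$$
Z\propto\tau(E)\,\overline{\tau(\bar E')}\;e^{\beta W(E^2+E'^2)/8}. \tag{B3}
$$

Since $Z>0$ at $\eta=0$, the function $\tau$ has no real zeros. The averages in Eqs. (5) and (7) are therefore regular at distinct real energies.

## Appendix C: Airy determinants

Let $w=-\mathsf S/2+\mathsf X$ and $w'=-\mathsf S/2-\mathsf X$, with Hermitian $\mathsf X$ and $\mathsf S>0$. The Gaussian integral over $\mathsf X$ shows that

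$$
Z_\sigma\propto\int_{w+w'<0}dw\,dw'\,\det(-w-w')^{-\sigma}\,e^{{\rm tr}(w^3/3+Ew+w'^3/3+E'w')}. \tag{C1}
$$

The factor $\det\mathsf S^{-\sigma}$, restricted to $\mathsf S>0$, has a Fourier transform proportional to $\det(iQ+0)^{\sigma-W}$. We insert this representation and use the Harish-Chandra-Itzykson-Zuber formula for both matrices. Andréief's identity then gives

$$
Z_\sigma\propto\mathcal D_W,\qquad\mathcal D_n=\det\big[\partial_E^j\partial_{E'}^k\mu_\kappa\big]_{j,k=0}^{n-1},\qquad\kappa=\sigma+1-W,
$$

$$
\mu_\kappa=\int_0^\infty ds\,s^{-\kappa-1/2}e^{-s^3/12-\epsilon s-\eta^2/s}.
$$

The omitted constants do not depend on the energies.

Integration by parts shows that $\mu_0$ solves Airy's equation in $-E$ and in $-E'$. It decays as $e^{-2\eta\sqrt\epsilon}$ for large $\epsilon$, so $\mu_0\propto\mathcal A_+(E)\mathcal A_-(E')$. Consequently

$$
\mu_\kappa\propto\frac1{\Gamma(\kappa)}\int_{\Gamma_-}dp\,p^{\kappa-1}\mathcal A_+(E+p)\,\mathcal A_-(E'+p), \tag{C2}
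$$

continued analytically in $\kappa$.

For the background, substitute $u=-\sqrt P+P^{1/6}w$ and $v=-\sqrt P-P^{1/6}w'$ in Eq. (8). As $P\to\infty$ we obtain the integrand of Eq. (C1), with the eigenvalues of both matrices running from $-\infty$ to $e^{i\pi/3}\infty$. The same steps give Eq. (C2) with $\mathcal A_-\to\mathcal A_+$ and $\Gamma_-\to\Gamma_+$. Equation (16) holds again, up to a function of $E$ alone, which drops out of Eq. (4).

In both cases the Jacobi determinant identity reads

$$
\partial_E\partial_{E'}\ln\mathcal D_W=\frac{\mathcal D_{W+1}}{\mathcal D_W}\,\frac{\mathcal D_{W-1}}{\mathcal D_W}.
$$

At $\sigma=0$, Eq. (C2) reduces to

$$
(-1)^{W-1}\sum_{l}\binom{W-1}{l}\mathcal A_+^{(l)}(E)\,\mathcal A_\pm^{(W-1-l)}(E'),
$$

a kernel of rank $W$. The matrix of $\mathcal D_W$ is then a product of $\mathsf H_+(E)$, an antidiagonal matrix of binomial coefficients, and $\mathsf H_\pm(E')$. The corner element of its inverse is

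$$
\frac{\mathcal D_{W-1}}{\mathcal D_W}=(-1)^{W-1}\sum_l\binom{W-1}l^{-1}c_l^+(E)\,c^\pm_{W-1-l}(E').
$$

The determinant $\mathcal D_{W+1}$ vanishes at $\sigma=0$. Its null vectors are the coefficients of the monic differential operators of order $W$ that annihilate $\mathcal A^{(l)}$ for all $l<W$. These operators map $\mathcal A(E+p)$ to $\varphi(p;E)=O(p^W)$. Since $1/\Gamma(\kappa)\simeq(-1)^{W-1}(W-1)!\,\sigma$,

$$
\frac{\mathcal D_{W+1}}{\mathcal D_W}=(-1)^{W-1}(W-1)!\;\sigma\int_{\Gamma_\pm}\frac{dp}{p^W}\,\varphi_+(p;E)\,\varphi_\pm(p;E')+O(\sigma^2).
$$

The product of the two ratios is $\sigma\mathcal Q_\pm+O(\sigma^2)$. Together with Eqs. (4) and (16), this gives Eqs. (18) and (19).
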